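# Witnessing eigenstates at optimal cost without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract:** Witness-assisted variational methods find excited states by minimising a quantity that vanishes on eigenstates. Their known cost bound scales as the inverse square of the precision of that quantity and leaves the number of iterations undetermined. We determine the optimal cost of this search when the Hamiltonian is accessed through controlled forward evolution. From a sufficiently close initial guess, an eigenstate described by a $d$-parameter ansatz can be learned to trace distance $\epsilon$ with
$$\Theta\!\left(\frac1{\mu^2}\min\left\{\frac d{\epsilon^2},\frac{d^{3/2}}\epsilon\right\}\right)$$
controlled evolutions in the worst case, where $\mu^2$ bounds from below the curvature of the energy variance along the ansatz. The cost contains no spectral gap, Hilbert-space dimension or logarithmic factor. The algorithm uses a witness that can be read at the Heisenberg limit without time reversal. The matching lower bound allows arbitrary quantum memory and control.

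## Introduction

Many questions in chemistry and condensed matter concern one particular excited state. A useful answer is a short classical description of it, such as the parameters of a circuit that prepares it. Santagati *et al.* [1] addressed this task with the witness-assisted variational eigenspectra solver (WAVES). A trial state evolves under $e^{-iHt}$, conditioned on a control qubit, and the entropy of that qubit measures how far the state is from being an eigenstate.

Their main theorem bounds the number of controlled evolutions by a quantity proportional to the number of iterations, the swarm size, the number of parameters and $1/\delta^2$. Here $\delta$ is the precision of the objective function. The theorem does not bound the number of iterations needed to reach a given fidelity. Later variational methods use deflation [2] or covariances [3], and some target scar states in the middle of the spectrum [4]. They also estimate their objectives by sampling.

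Optimal guarantees are known when the target is protected by a spectral gap $\Delta$ and the evolution can be reversed. A ground state can then be prepared at optimal cost [5]. In dimension $d$, it can be reconstructed from one copy in evolution time $\tilde O(d/(\Delta\epsilon))$ [6]. Neither resource is assumed in WAVES, and the level spacing around a highly excited state is typically exponentially small.

Giving up time reversal has a price. Amplitude estimation and Hamiltonian certification lose their Heisenberg scaling in large dimension [7, 8]. Chen [9] learns the output of a unitary with $O(\min\{\mathcal D/\epsilon^2,\mathcal D^{3/2}/\epsilon\})$ forward queries, but $\mathcal D$ is the dimension of the whole Hilbert space. Shin and Tong [10] estimate differences of energy expectations in forward time $\tilde O(1/\delta)$. Energy expectations within an ansatz, however, need not single out an excited state.

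In this work we give a convergent search that needs neither a spectral gap nor time reversal, and we prove that its cost is optimal in all parameters. We know of no earlier tight bound for this task, nor of a forward-only search with $1/\epsilon$ scaling that is independent of both the gap and the Hilbert-space dimension. Proofs are in the Supplementary Materials (SM).

## Results

**The eigenstate search problem.** We take $\|H\|\le1$. A *call* is one application of controlled $e^{-iHt}$, where $t>0$ is a small universal constant. As in [1], the cost is the number of calls (Methods 1). The trace distance between pure states is $D(\psi,\varphi)=(1-|\langle\psi|\varphi\rangle|^2)^{1/2}$.

Let $\psi_0$ be the initial guess, and let $\mathcal N$ be the set of ansatz states within distance $r$ of it, assumed compact. For $\psi\in\mathcal N$, let $\mathcal T_\psi$ be the complex span of the derivatives of the ansatz state, projected orthogonally to $\psi$. Its dimension is at most the number of parameters $d$. Put $V_\psi=\mathbb C\psi\oplus\mathcal T_\psi$.

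The target is a unit eigenvector $\varphi$ with unknown eigenvalue $\lambda$. For a small universal constant $c$ and a known $\mu$, we assume:

* **(A1)** Some $\psi_*\in\mathcal N$ has $D(\psi_*,\varphi)\le c\epsilon$.
* **(A2)** For every $\psi\in\mathcal N$, the distance from $\varphi$ to the subspace $V_\psi$ is at most $c\mu\,(D(\psi,\varphi)+\epsilon)$.
* **(A3)** For every $\psi\in\mathcal N$ and $x\in\mathcal T_\psi$, we have $\|(H-\lambda)x\|\ge\mu\|x\|$.

Condition (A2) is automatic for a linear ansatz containing $\varphi$. For a smooth ansatz containing $\varphi$, the distance in (A2) is $O(D(\psi,\varphi)^2)$. The condition then holds on a neighbourhood that does not depend on $\epsilon$.

Condition (A3) replaces the spectral gap. A gap $\Delta$ around a non-degenerate eigenvalue implies it with $\mu=\Delta/2$. But (A3) concerns only $d$ directions, so it can hold when the level spacing is arbitrarily small or zero.

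For example, take $H=\frac1n\sum_j|1\rangle\langle1|_j\,\sigma^x_{j+1}$ on a ring of $n\ge3$ qubits, with the product-state ansatz. The spectrum is symmetric, and $\varphi=|0\cdots0\rangle$ lies at its centre. The tangent space at $\varphi$ is spanned by single spin flips. The compression of $H$ to $V_\varphi$ vanishes, so energy expectations there carry no information. Nevertheless $\|Hx\|=\|x\|/n$ on $\mathcal T_\varphi$, and $\mu$ is of order $1/n$ near $\varphi$.

**A Heisenberg-limited witness.** Given an energy estimate $\hat\lambda\in[-1,1]$, define
$$X=t(H-\hat\lambda),\qquad B=\sec X-1,\qquad \tfrac12X^2\preceq B\preceq X^2 .$$
The witness of a state $\psi$ is $\langle\psi|B|\psi\rangle$. It is a folded-spectrum objective [11], but it can be measured without implementing $H^2$.

To measure it, we follow each call with a known phase rotation, or *kick*, on the trial state. This creates a bound state whose eigenphase lies outside the spectrum of $e^{-iX}$. We then tune the kick until that eigenphase is exactly $\pi/2$ or $-\pi/2$. The two tuned values determine the witness. The same construction works for a whole subspace.

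**Theorem 1.** *Let $P$ project onto a known subspace of dimension $n$, and let $0<\delta\le1$. The matrix $PBP$ can be estimated with root-mean-square operator-norm error $\delta$ using $O(n^2/\delta)$ calls. For $n=1$, only the control qubit is measured.*

Eigenphases isolated by strong control are also used in [10, 12], and in the mean-estimation algorithm of [13]. Here an exact identity replaces the perturbative extrapolation of [10]. This gives a second-order function of $H$ with no logarithmic overhead. The doubling schedule follows [14, 15].

**The protocol.** The search has three steps.

1. Estimate $\lambda$ from $\psi_0$ by robust phase estimation.
2. Perform $O(\log(1/\epsilon))$ rounds, halving the error tolerance each time. A round estimates the component of the target in the current tangent space. At low precision it filters and samples the trial state. At high precision it takes a Newton step on the witness.
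3. After each round, move to the state of $\mathcal N$ closest to the corrected state.

**Theorem 2.** *There are universal constants $t,c>0$ with the following property. Let $0<\mu\le1$ and $0<\epsilon\le r\le c$, and assume (A1)–(A3). With probability at least $2/3$, the protocol returns an ansatz state within distance $\epsilon$ of $\varphi$, using*
$$O\!\left(\mu^{-2}\min\{d/\epsilon^2,\ d^{3/2}/\epsilon\}\right)$$
*calls. If only the control qubit may be measured, $O(\mu^{-2}[d^{3/2}/\epsilon+d^3\log(1/\epsilon)])$ calls suffice. A further $O(1/\epsilon_\lambda)$ calls give $\lambda$ to error $\epsilon_\lambda$ with probability at least $9/10$.*

At distance $\epsilon$ along the softest direction, the linear-entropy witness of [1] is of order $\mu^2\epsilon^2$. Resolving that value puts a factor $\mu^{-4}\epsilon^{-4}$ into the bound of [1], before the iterations and the swarm are counted. Theorem 2 includes the entire optimisation.

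**Optimality.** No protocol with forward evolution does better.

**Theorem 3.** *There is a universal $c'>0$ with the following property. Let $d\ge1$, $0<\mu\le1/8$, $0<r\le c$ and $0<\epsilon\le c'r$. There is a linear ansatz with $d$ complex parameters, in a Hilbert space of dimension $\mathrm{poly}(d,1/\mu,1/\epsilon)$, for which the following holds. Any protocol that reaches distance $\epsilon$ with probability at least $2/3$, for every $H$ satisfying (A1)–(A3), needs total forward evolution time*
$$T\ge c'\mu^{-2}\min\{d/\epsilon^2,\ d^{3/2}/\epsilon\}.$$

The proof uses the direction of time twice. First, amplitude that leaks into an unknown bath disperses irreversibly, so a coupling $\mu$ is effective only at the rate $\mu^2$. Second, the final state has Fourier support, as a function of $H$, in the cone of positive semidefinite matrices. An uncertainty principle on that cone limits how well all $d$ parameters can be resolved together.

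## Discussion

Theorems 2 and 3 fix the cost of the eigenstate search up to a constant factor. Sampling is optimal for $\epsilon\ge d^{-1/2}$, and the kicked witness is optimal below that value. The dependence on $d$ and $\epsilon$ has the form found by Chen [9], with the number of ansatz parameters in place of the Hilbert-space dimension.

Theorem 1 is consistent with the lower bounds of [7, 8]. It requires the spectrum of a call to occupy a short arc of the unit circle. Moreover, the witness is quadratic in a small leakage amplitude.

The result has three limits. The convergence guarantee is local, so a good initial guess is needed. Only evolutions under $H$ are counted: gates and classical processing depend on the ansatz, and all operations are taken to be noiseless. Finally, Theorem 3 is a worst-case bound for forward evolution. With time reversal or a large spectral gap, other methods can be cheaper [6].

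## Materials and Methods

**1. Access model.** A protocol alternates controlled evolutions $e^{-iHs}$, $s>0$, with arbitrary $H$-independent isometries on the system and ancillas. It ends with a measurement. Intermediate measurements and feed-forward are included by deferring the measurements. The time $T$ is the sum of the durations, so $Q$ calls correspond to $T=Qt$.

**2. Phase estimation.** We use robust phase estimation [14]. Suppose that, for each integer $k\ge1$, we can run two experiments of cost $k$ whose success probabilities are within $1/10$ of $(1+\cos k\vartheta)/2$ and $(1+\sin k\vartheta)/2$. Then $\vartheta$ can be estimated with root-mean-square error $\delta$ at cost $O(1/\delta)$.

Hadamard tests on $\psi_0$ satisfy this hypothesis, because (A1) gives $|\langle\psi_0|\varphi\rangle|^2\ge9/10$. Hence $O(1/\delta)$ calls give $\lambda$ to error $\delta$ with probability at least $9/10$.

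**3. Tomography in a subspace.** We use the standard uniform-measurement estimator (see [16]).

**Lemma 1.** *Let $\rho$ be the compression of a state to a known subspace, and let $a$ be a known unit vector in it. One measurement yields a random vector $\xi$ such that, for every unit $x\perp a$ in the subspace and every integer $p\ge1$,*
$$\mathbb E\langle x|\xi\rangle=\langle x|\rho|a\rangle,\qquad \mathbb E|\langle x|\xi\rangle|^p\le2^p(p+1)!\,.$$

*Proof.* Let the dimension be $\ell$. Measure $\{\ell\,|v\rangle\langle v|\,dv\}$, with $dv$ the uniform probability measure on unit vectors of the subspace. Return $\xi=(\ell+1)\langle v|a\rangle v$, or zero if the state is found outside the subspace.

The mean follows from $\int|v\rangle\langle v|^{\otimes2}dv=(1+\mathrm{SWAP})/(\ell(\ell+1))$. The moment bound follows from Hölder's inequality and $\int|\langle x|v\rangle|^{2p+2}dv\le(p+1)!/\ell^{p+1}$. ∎

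As a consequence, an $n\times n$ block $G=PWP$ of a unitary $W$ can be estimated to operator-norm error $t$, with failure probability $p$, from $O(n^2\log(2/p))$ runs of controlled $W$.

To see this, prepare $(|0\rangle e_k+|1\rangle We_k)/\sqrt2$ for each basis vector $e_k$. Apply Lemma 1 with $a=|0\rangle e_k$, and average $2\xi$ over $n_1$ runs to estimate column $k$. For fixed unit $x,y$, the error $\langle x|\hat G-G|y\rangle$ is a sum of independent centred variables with sub-exponential norms $O(|y_k|/n_1)$. By Bernstein's inequality [17], it exceeds $t/2$ with probability at most $4e^{-\Omega(t^2n_1)}$. A union bound over $1/4$-nets for $x$ and $y$, each of size at most $9^{2n}$, shows that $n_1=O(n+\log(1/p))$ suffices. For $n=1$ we use ordinary Hadamard tests.

## Supplementary Materials

### 1. Complexity of the witness

**Proof of Theorem 1.** In this proof, the constants in error terms do not depend on $t$.

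Put $f_\pm=\tan X\pm\sec X$, so that $B=(f_+-f_-)/2-1$. It suffices to estimate $F=PfP$ for $f=f_\pm$. With $\zeta=\mp i$, we have
$$f=\pm1+O(t),\qquad (e^{-iX}-\zeta)(1+if)=-2\zeta. \tag{1}$$
The second identity follows from $f_\pm=\cot((\pm\pi/2-X)/2)$.

For a Hermitian matrix $b$ on the subspace, let the kick $C(b)$ equal $(b-i)(b+i)^{-1}$ there and the identity on the complement. Put $W_b=C(b)e^{-iX}$. Controlled $W_b$ costs one call.

*The tuned kick.* For $x$ in the subspace, let $\chi=(1+if)x$. By (1), $e^{-iX}\chi=\zeta(\chi-2x)$. Outside the subspace this vector agrees with $\zeta\chi$. Inside, it equals $\zeta(iF-1)x$, which $C(F)$ maps to $\zeta(iF+1)x=\zeta P\chi$. Hence $W_F\chi=\zeta\chi$.

Since $x$ is within $O(t)\|x\|$ of $\chi/(1\pm i)$, we obtain, uniformly in $k\ge0$,
$$PW_F^kP=\zeta^kP+O(t). \tag{2}$$

*A detuned kick.* Suppose that $m\|b-F\|\le\sqrt t$ for an integer $m\ge1$. Then $W_b=(1+\Gamma)W_F$, where $\Gamma=P\Gamma P$ is
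$$\Gamma=2i(b+i)^{-1}(b-F)(F-i)^{-1}=i(b-F)+O(\sqrt t\,\|b-F\|).$$
Expand $W_b^m$ to first order in $\Gamma$. The remainder is $O(m^2\|\Gamma\|^2)=O(t)$. Applying (2) to each term gives
$$G:=\zeta^{-m}PW_b^mP=P+im(b-F)+O(t). \tag{3}$$

*Tuning.* Start from $b_0=\pm1$. At stage $j=0,\dots,J-1$, take $m=2^j$ and $b=b_j$. Estimate $G$ to error $t$, with failure probability $8^{-(J-j)}$, by Methods 3. Replace the estimate $\hat G$ by zero if $\|\hat G\|>2$, and set
$$b_{j+1}=b_j-(\hat G-\hat G^\dagger)/(2im).$$

If $\|b_j-F\|\le\sqrt t\,2^{-j}$ and the stage succeeds, (3) gives $\|b_{j+1}-F\|=O(t2^{-j})$. This is at most $\sqrt t\,2^{-j-1}$ once $t$ is a small enough constant. The hypothesis holds at $j=0$ by (1).

If the first failure occurs at stage $j$, the remaining updates have total norm at most $4\cdot2^{-j}$. Therefore
$$\mathbb E\|b_J-F\|^2\le4^{-J}+25\sum_{j<J}4^{-j}8^{-(J-j)}=O(4^{-J}).$$
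The number of calls is $O(\sum_{j<J}2^jn^2(J-j))=O(n^22^J)$. Taking $2^J=\Theta(1/\delta)$ proves the theorem. ∎

### 2. Complexity of the variational search

**Proof of Theorem 2.** The constant $t$ is now fixed. Constants in error terms do not depend on $c$, although those in costs may.

By Methods 2, $O(1/(\mu\epsilon))$ calls give $|\hat\lambda-\lambda|\le c\mu\epsilon$ with probability at least $9/10$. We condition on this event.

Consider a round that starts from $\psi\in\mathcal N$, and put $u=D(\psi,\varphi)+\epsilon\le4c$. Let $P$ and $\Pi$ project onto $\mathcal T_\psi$ and $V_\psi$. Write
$$\tilde\varphi:=\varphi/\langle\psi|\varphi\rangle=\psi+y+z,\qquad y\in\mathcal T_\psi,\quad z\perp V_\psi .$$
Then $\|y\|\le2u$, and (A2) gives $\|z\|\le2c\mu u$. For a tolerance $\sigma\le1$, we give two ways to obtain $\hat y\in\mathcal T_\psi$ with
$$\mathbb E\|\hat y-y\|\le\sigma+O(\sqrt c)\,u. \tag{4}$$

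#### 2.1 Newton rounds

Let $M=PBP$, acting on $\mathcal T_\psi$, and let $g=PB\psi$. By (A3), $M\succeq m:=t^2\mu^2/8$. Also $B\varphi=\beta\varphi$ with $0\le\beta\le(c\mu\epsilon)^2$.

Projecting $B\tilde\varphi=\beta\tilde\varphi$ gives $g+My+PBz=\beta y$. The exact Newton step $y_*=-M^{-1}g$ therefore satisfies
$$y_*-y=M^{-1}(PBz-\beta y).$$
We have $\|M^{-1}PB^{1/2}\|^2=\|M^{-1}\|\le1/m$ and $\|B\|\le1$. It follows that
$$\|y_*-y\|\le\|z\|/\sqrt m+\beta\|y\|/m=O(c)\,u .$$

Estimate $M$ with root-mean-square error $cm$ by Theorem 1, at cost $O(d^2/\mu^2)$. Raise every eigenvalue of the estimate that is below $m$ to $m$. This at most doubles the error, and gives a matrix $\hat M\succeq m$.

In an orthonormal basis $\{e_j\}$ of $\mathcal T_\psi$, each coordinate of $g$ follows by polarisation from the witnesses of the four states $(\psi+i^ke_j)/\sqrt2$. Estimate each coordinate with root-mean-square error $m\sigma/\sqrt d$. This costs $O(d^{3/2}/(\mu^2\sigma))$ calls in total.

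Set $\hat y=-\hat M^{-1}\hat g$. Then
$$\hat y-y_*=-\hat M^{-1}\big[(\hat g-g)+(\hat M-M)y_*\big],$$
so $\mathbb E\|\hat y-y_*\|\le\sigma+2c\|y_*\|$. This proves (4) at cost $O(\mu^{-2}[d^{3/2}/\sigma+d^2])$.

If only the control qubit may be measured, estimate every entry of $M$ by polarisation, with error $cm/d$. The term $d^2$ then becomes $d^3$.

#### 2.2 Sampling rounds

A Hadamard test with outcome $+$ applies $Y=(1+e^{-iX})/2$. Starting from $\psi$, alternate this test with a measurement of $\Pi$, and count any other outcome as a loss. After $k$ steps the unnormalised surviving state is $s_k=(\Pi Y)^k\psi$.

Let $n=\lceil1/(c\mu^2)\rceil$. Choosing $k<n$ uniformly prepares $\rho=\frac1n\sum_{k<n}|s_k\rangle\langle s_k|$. The loss after $n$ steps is
$$\ell:=1-\|s_n\|^2=\sum_{k<n}\left(\|\sin(X/2)s_k\|^2+\|\Pi^\perp Ys_k\|^2\right). \tag{5}$$

Put $\eta=t(\lambda-\hat\lambda)$ and $\nu=\|\Pi^\perp\varphi\|\le c\mu u$. The eigenvalue $\gamma$ of $Y$ on $\varphi$ has modulus $\cos(\eta/2)$, and
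$$\langle\varphi|s_{k+1}\rangle=\gamma\langle\varphi|s_k\rangle-\langle\Pi^\perp\varphi|\Pi^\perp Ys_k\rangle .$$
Iterating, and using (5) with the Cauchy–Schwarz inequality, gives
$$1-\ell/2\ge|\langle\varphi|s_n\rangle|\ge1-u^2-n\eta^2-\nu\sqrt{n\ell}.$$
Since $\nu\sqrt{n\ell}\le\ell/4+n\nu^2$, we get $\ell\le4(u^2+n\eta^2+n\nu^2)=O(u^2)$. By (5), the average of $\|(H-\lambda)s_k\|^2$ over $k<n$ is $O(c\mu^2u^2)$.

Let $a_k=\langle\psi|s_k\rangle$ and $x_k=Ps_k-a_ky\in\mathcal T_\psi$. Then $x_k=s_k-a_k\tilde\varphi+a_kz$, so (A3) gives
$$\mu\|x_k\|\le\|(H-\lambda)s_k\|+2\|z\|.$$
Thus $\|x_k\|^2$ has average $O(cu^2)$. Moreover, $1-|a_k|^2\le\ell+2\|y\|^2+2\|x_k\|^2$ has average $O(u^2)$. Consequently
$$P\rho\psi=\frac1n\sum_{k<n}\left(|a_k|^2y+\bar a_kx_k\right)=y+O(\sqrt c)\,u .$$

Apply Lemma 1 on $V_\psi$ with $a=\psi$, returning zero after a loss. The vector $P\xi$ has mean $P\rho\psi$ and second moment $O(d)$. Averaging $O(d/\sigma^2)$ samples proves (4) at cost $O(d/(\mu^2\sigma^2))$.

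#### 2.3 Convergence

Use a sampling round when $\sigma\ge d^{-1/2}$ and a Newton round otherwise. In the latter case $d^2\le d^{3/2}/\sigma$. Every round therefore costs $O(\mu^{-2}\min\{d/\sigma^2,d^{3/2}/\sigma\})$.

The normalised vector $\chi\propto\psi+\hat y$ has $D(\chi,\varphi)\le\|\hat y-y\|+\|z\|$. Let $\psi'$ be a closest point of $\mathcal N$ to $\chi$. By (A1), $D(\psi',\varphi)\le2D(\chi,\varphi)+c\epsilon$. For $c$ small enough, (4) then gives
$$\mathbb E\,D(\psi',\varphi)\le2\sigma+\big(D(\psi,\varphi)+\epsilon\big)/100 .$$

Take $\sigma=2^{-k}/10$ in round $k$. By induction, $\mathbb E\,D(\psi_k,\varphi)\le2^{-k}+\epsilon/50$. Stop at the first $k$ with $2^{-k}\le\epsilon/10$. Markov's inequality bounds the probability of an error above $\epsilon$ by $0.12$. Including the estimation of $\lambda$, the protocol succeeds with probability at least $0.78$.

The costs of the rounds grow geometrically, so their sum has the stated order. Using control-only Newton rounds throughout gives the second bound. The eigenvalue statement follows from Methods 2. ∎

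### 3. Optimality

**Proof of Theorem 3.** Write $T_*=\mu^{-2}\min\{d/\epsilon^2,d^{3/2}/\epsilon\}$. We may assume $T\le T_*$. All implied constants are universal.

#### 3.1 The hard instances

The Hilbert space is the direct sum of $V=\mathbb C\oplus\mathbb C^d$ and a bath $\mathbb C^N\otimes\mathbb C^d$, with $N=\lceil T_*/\mu^4\rceil$. The ansatz consists of the normalised vectors $(1,x)\in V$, and $\psi_0=(1,0)$.

Each bath site $l$ has an independent uniform sign $\omega_l$ and an independent energy $k_l$ with density $a(k)^2$. Here $a$ is a fixed smooth real function supported in $[-1/4,1/4]$. Denote these data by $\mathsf b$.

For a Hermitian $d\times d$ matrix $K$ and $v\in\mathbb C^d$, define
$$\Omega=N^{-1/2}\sum_l\omega_l|l\rangle\otimes I,\qquad L(x_0,x)=x_0v+2\mu x,$$
$$H=\sum_lk_l|l\rangle\langle l|\otimes I+\Omega K\Omega^\dagger+\Omega L+L^\dagger\Omega^\dagger .$$
Thus $L$ maps $V$ to $\mathbb C^d$, and $\Omega$ is an isometry from $\mathbb C^d$ into the bath.

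Call $(K,v)$ *admissible* if $\|K\|\le2\kappa$ and $|v|\le\mu r$, where $\kappa\le1/8$ is a small constant fixed below. For such a pair, $\|H\|\le1$ and $\|L\|\le3\mu$.

The state $\varphi\propto(1,-v/2\mu)$ satisfies $H\varphi=0$ and lies in $\mathcal N$, so (A1) and (A2) hold. For $x\in V$,
$$\|Hx\|=\|Lx\|\ge2\mu\operatorname{dist}(x,\mathbb C\varphi).$$
If $x\perp\psi$ with $\psi\in\mathcal N$, this distance is at least $\|x\|/2$. Hence (A3) holds.

For normalised states $(1,x)$ and $(1,\hat x)$ within distance $1/2$ of $\psi_0$, their distance is at least $\frac34|x-\hat x|$. A successful protocol therefore estimates $v$ to within $\eta:=4\mu\epsilon$, even after its output is rounded to a finite set $\{v_y\}$. Let $\{\Lambda_y\}$ be the corresponding measurement.

#### 3.2 Time spent in the coupled bath modes

Let $\psi$ now denote the component of the protocol's state in which the control is on. Let $\tau(K,v)$ be the time integral of $\|\Omega^\dagger\psi\|^2$.

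**Lemma 2.** *For $\kappa$ small enough and every admissible $(K,v)$, we have $\mathbb E_{\mathsf b}\,\tau(K,v)=O(\mu^2T)$.*

The proof is a positive-commutator estimate in the manner of Kato [18]. A progress function on a purified random diagonal Hamiltonian is also used in [8].

*Proof.* Give each site a qubit and a copy of $L^2(\mathbb R)$, initially in the state $|o\rangle=|+\rangle\otimes a$. Replace $\omega_l$ by the Pauli operator $Z_l$, and $k_l$ by the multiplication operator. Expectation values then equal averages over $\mathsf b$. The protocol's own operations do not act on these registers.

For a single-site operator $A$, define $\hat A=N^{-1/2}\sum_l|l\rangle\otimes A_l$. Then $\|\hat A\|\le\|A\|$ and $\Omega=\hat Z$.

Let $n_l=1-|o\rangle\langle o|_l$ and $n=\sum_ln_l$. The commutator $[n,\hat Z]$ is again of the form $\hat A$, with $\|A\|\le2$. The energies remain in $[-1/4,1/4]$. Hence $\langle n\rangle$ changes at rate $O(1)$, and $\langle n\rangle=O(T_*)$ at all times.

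Write the bath part of $\psi$ as $\sum_l|l\rangle\psi_l$. We claim that
$$\|\hat A^\dagger\psi\|\le\Big(\sum_l\|\langle Ao|_l\,\psi_l\|^2\Big)^{1/2}+O(\mu\|A\|). \tag{6}$$
Split $A_l^\dagger=|o\rangle\langle Ao|_l+n_lA_l^\dagger$. The first part gives the first term by Cauchy–Schwarz.

For the second part, put $n_0=T_*/\mu^2$. The component of $\psi$ with $n>n_0$ has norm $O(\mu)$. The remaining component is mapped into the subspace $n\le n_0+1$. Pairing its image with a unit vector $\chi$ in that subspace gives at most
$$N^{-1/2}\Big(\sum_l\|n_l\chi\|^2\Big)^{1/2}\|A\|\le\sqrt{(n_0+1)/N}\,\|A\|=O(\mu\|A\|).$$
This proves (6).

Let $p=i\,\partial/\partial k$ and $h(p)=\arctan p-\pi/2\le0$. Then $i[k,h(p)]=(1+p^2)^{-1}$. Define
$$J_l=|-\rangle\langle-|_l\otimes h(p_l),\qquad J=\sum_lJ_l,$$
$$q=\sum_l\big\langle\psi_l\big|\;|-\rangle\langle-|_l\otimes(1+p_l^2)^{-1}\big|\psi_l\big\rangle .$$
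The diagonal part of $H$ contributes exactly $q$ to $d\langle J\rangle/ds$.

Put $\Omega'=[J,\Omega]$. This equals $\hat A$ for $A=[J_1,Z]$. We have
$$Z|o\rangle=|-\rangle\otimes a,\qquad [J_1,Z]|o\rangle=|-\rangle\otimes h(p)a.$$
Both $a$ and $h(p)a$ have finite second moment in $p$. So (6) and Cauchy–Schwarz give
$$\|\Omega^\dagger\psi\|+\|\Omega'^\dagger\psi\|=O(\sqrt q+\mu). \tag{7}$$

The other terms of $H$ contribute to $d\langle J\rangle/ds$ at most
$$2\|L\|\,\|\Omega'^\dagger\psi\|+2\|K\|\,\|\Omega'^\dagger\psi\|\,\|\Omega^\dagger\psi\|\le\big(\tfrac14+O(\kappa)\big)q+O(\mu^2)$$
in absolute value. For small $\kappa$, it follows that $d\langle J\rangle/ds\ge q/2-O(\mu^2)$.

Since $\langle J\rangle$ starts at zero and is never positive, $\int q\,ds=O(\mu^2T)$. The lemma follows from (7). ∎

#### 3.3 The prior and its momenta

We expand functions of $(K,v)$ in the waves $e^{-i(\operatorname{tr}MK+2\operatorname{Re}w^\dagger v)}$, with $M$ Hermitian and $w\in\mathbb C^d$. We call $(M,w)$ the momenta. Fix $\delta=10^{-4}$.

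Take $K=c_1G/\sqrt d$, where $G$ has density proportional to $e^{-\operatorname{tr}G^2/2}$. Independently, take $v$ to be an isotropic complex Gaussian with $\mathbb E|v|^2=(C_1\mu\epsilon)^2$. Let $g(K,v)$ be the square root of the joint density.

The momentum distribution of $g$ is also Gaussian. In it, $M$ is distributed as $\sqrt d\,G/(2c_1)$, and $\mathbb E|w|^2=d^2/(2C_1\mu\epsilon)^2$.

We use Markov's inequality and the standard bound $\mathbb E\|G\|=O(\sqrt d)$ [17]. For $c_1$ small, and $c'$ small in terms of $C_1$, both $\|K\|\le\kappa$ and $|v|\le\mu r$ hold except with probability $\delta$. Similarly, all but $\delta$ of the momentum distribution satisfies
$$\|M\|\le R=O(d),\qquad |w|\le R'=O\big(d/(C_1\mu\epsilon)\big). \tag{8}$$
Let $\tilde g$ be the Fourier truncation of $g$ to the set (8). Then $\|g-\tilde g\|_2\le\sqrt\delta$.

Let $\Psi_{\mathsf b}(K,v)$ be the final state of the protocol, and put $\Xi=g\Psi$. This is a unit vector in $L^2$, where norms include the average over $\mathsf b$. We show that its momentum $\operatorname{tr}M$ is small.

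Differentiating the overlap of two runs of the protocol gives, for $s\ge0$,
$$\|\Psi(K+sI,v)-\Psi(K,v)\|^2\le2s\sqrt{\tau(K+sI,v)\,\tau(K,v)}\le s\big[\tau(K+sI,v)+\tau(K,v)\big].$$
For $s\le\kappa$, both pairs are admissible except with probability $\delta$. Also $\|g(K+sI,v)-g(K,v)\|_2^2=O(s^2d^2)$. Lemma 2 and Plancherel's theorem therefore give
$$\mathbb E_\Xi\big[2-2\cos(s\operatorname{tr}M)\big]=\|\Xi(K+sI,v)-\Xi(K,v)\|_2^2\le O(s^2d^2+s\mu^2T)+8\delta .$$

Average this over $s\in[0,2/R_0]$. The averaged integrand is at least $1$ whenever $|\operatorname{tr}M|\ge R_0$. Hence, for a suitable
$$R_0=O(d+\mu^2T),$$
the momentum distribution of $\Xi$ has mass at most $9\delta$ on $\operatorname{tr}M>R_0$.

Let $\Xi'$ be the Fourier truncation of $\tilde g\Psi$ to $\operatorname{tr}M\le R_0$. Then $\|\Xi'\|_2\le1$ and $\|\Xi'-\Xi\|_2\le4\sqrt\delta$.

The average success probability is $S(\Xi)$, where
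$$S(\Xi)=\mathbb E_{\mathsf b}\sum_y\int dK\int_{|v-v_y|\le\eta}\|\Lambda_y^{1/2}\Xi\|^2\,dv .$$
It is at least $\frac23(1-\delta)$. Since $\sqrt S$ is a seminorm bounded by the $L^2$ norm,
$$S(\Xi')\ge1/2. \tag{9}$$

#### 3.4 An uncertainty principle for forward evolution

We use the Paley–Wiener–Schwartz theorem [19, Theorem 7.3.1]. Let $\mathcal C$ be compact and convex, and let $F$ be entire with $|F(x+iy)|\le\exp(\max_{p\in\mathcal C}p\cdot y)$. Then $F$ is the Fourier transform, with kernel $e^{-ip\cdot x}$, of a distribution supported in $\mathcal C$.

Continue the real coordinates of $(K,v)$ to complex values. This adds $iY$ to $H$, where $Y$ is unitarily equivalent, up to a zero block, to
$$Y_0=\begin{pmatrix}0&y^\dagger\\y&Y_K\end{pmatrix}.$$
For $s\ge0$ we have $\|e^{-is(H+iY)}\|\le e^{s\lambda_{\max}(Y)}$. All durations are positive, so the entire function $\Psi_{\mathsf b}$ satisfies
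$$\|\Psi_{\mathsf b}\|\le e^{T\max\{0,\lambda_{\max}(Y_0)\}}=\exp\Big(\max_{\Sigma\succeq0,\ \operatorname{tr}\Sigma\le T}\operatorname{tr}\Sigma Y_0\Big).$$

The momenta $(M,w)$ of $\Psi_{\mathsf b}$ are therefore blocks of a positive semidefinite matrix of trace at most $T$. In particular, $M\succeq0$ and $ww^\dagger\preceq TM$.

Multiplication by $\tilde g$ adds momenta from the set (8). Every momentum $(M,w)$ of $\Xi'$ thus obeys
$$ww^\dagger\preceq E(M):=2T(M+RI)+2R'^2I,$$
$$\operatorname{tr}E(M)\le\mathcal E:=2T(R_0+dR)+2dR'^2 .$$

Take the Fourier transform of $\Lambda_y^{1/2}\Xi'$ in $K$ alone, and fix $\mathsf b$ and $M$. The result is a function $F(v)$ whose momenta lie in an ellipsoid of volume $\pi^d\det E(M)/d!$. Fourier inversion and Cauchy–Schwarz give
$$\sup_v\|F(v)\|^2\le\pi^{-d}\,\frac{\det E(M)}{d!}\,\|F\|_2^2 ,$$
as in the uncertainty principle of Donoho and Stark [20].

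A ball of radius $\eta$ in $\mathbb C^d$ has volume $\pi^d\eta^{2d}/d!$. Also $\det E(M)\le(\mathcal E/d)^d$ and $d!\ge(d/e)^d$. Integrating over the ball and over $M$, summing over $y$ and averaging over $\mathsf b$, we obtain
$$S(\Xi')\le\left(e^2\eta^2\mathcal E/d^3\right)^d .$$
Together with (9), this gives $\mathcal E\ge d^3/(2e^2\eta^2)$.

Choose the constant $C_1$ so large that $2dR'^2\le d^3/(4e^2\eta^2)$. Substituting $R_0$, $R$ and $\eta=4\mu\epsilon$ leaves
$$T(\mu^2T+d^2)=\Omega\big(d^3/(\mu^2\epsilon^2)\big).$$
One of the two terms on the left has this order. Hence $T=\Omega(d^{3/2}/(\mu^2\epsilon))$ or $T=\Omega(d/(\mu^2\epsilon^2))$. ∎
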